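\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Magnetohydrodynamic limits of the two-fluid Euler--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the barotropic two-fluid Euler--Maxwell system, without viscosity or collisions, on the three-dimensional torus. For well-prepared data, we prove convergence to ideal compressible magnetohydrodynamics when the skin depth and the inverse speed of light tend to zero in any manner. At fixed skin depth we derive extended magnetohydrodynamics, whose inviscid Cauchy problem we also solve locally in time. In this regime the relative velocity of the two fluids has to stay below explicit thresholds, and we show that the linear stability estimate fails above them.
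\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the passage from the two-fluid description of a plasma to magnetohydrodynamics (MHD). Let $n_a$ and $u_a$ be the density and velocity of the ions ($a=+$) and of the electrons ($a=-$), and let $(E,B)$ be the electromagnetic field. On $\T^3=(\R/2\pi\mathbb Z)^3$, the Euler--Maxwell system is
\begin{equation}\label{EM}
\begin{aligned}
&\pa_t n_a+\nabla\cdot(n_au_a)=0,\\
&m_a(\pa_tu_a+u_a\cdot\nabla u_a)+\nabla h_a(n_a)=\frac{q_a}{\lambda}(E+u_a\times B),\\
&\pa_tB+\nabla\times E=0,\qquad \nabla\cdot B=0,\\
&\e^2\pa_tE-\nabla\times B=-\frac1\lambda\sum_a q_an_au_a,\qquad \e^2\nabla\cdot E=\frac1\lambda\sum_aq_an_a.
\end{aligned}
\end{equation}
Here $q_\pm=\pm1$, and the masses $m_\pm>0$ are normalized by $m_++m_-=1$. The enthalpies satisfy $h_a'(n)=p_a'(n)/n$, where the pressures $p_a\in C^\infty(0,\infty)$ have $p_a'>0$. The parameter $\e\in(0,1]$ is the ratio of the Alfv\'en speed to the speed of light, and $\lambda\in(0,1]$ is the scaled skin depth. The Debye length is of order $\e\lambda$.

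Setting $\e=0$ forces $n_+=n_-=:n$. With $u=m_+u_++m_-u_-$, $J=\nabla\times B$ and $p=p_++p_-$, linear combinations of the two momentum equations turn \eqref{EM} into the equivalent system
\begin{equation}\label{XMHD}
\begin{aligned}
&\pa_tn+\nabla\cdot(nu)=0,\qquad \pa_tB+\nabla\times E=0,\qquad\nabla\cdot B=0,\\
&\pa_t(nu)+\nabla\cdot\Big(nu\otimes u+\frac{d_e^2}{n}J\otimes J\Big)+\nabla p=J\times B,\\
&E+u\times B=\frac{d_i}{n}J\times B+\frac\lambda n\nabla(m_-p_+-m_+p_-)+\frac{d_e^2}{n}\Big[\pa_tJ+\nabla\cdot\Big(u\otimes J+J\otimes u-\frac{d_i}{n}J\otimes J\Big)\Big],
\end{aligned}
\end{equation}
where $d_i=\lambda(m_+-m_-)$ and $d_e=\lambda\sqrt{m_+m_-}$. This is \emph{extended MHD} \cite{Lu,KM}, which retains the Hall effect and electron inertia. For $\lambda=0$, it is \emph{ideal compressible MHD}.

Formal derivations of MHD models from two-fluid models are classical; see \cite{Lu,ADFL,JM,Bur}. The rigorous MHD limits in \cite{KS,AIM} start from dissipative one-fluid models in which Ohm's law is already imposed. For the inviscid system \eqref{EM} with fixed parameters, small irrotational global solutions in $\R^3$ are constructed in \cite{GIP}. For electrons moving in a fixed ion background, incompressible electron MHD is derived in \cite{PW}. For two moving fluids, quasi-neutral limits are proved in \cite{JLLJ,PL1} for the Euler--Poisson system and in \cite{PL2} for the Euler--Maxwell system. In those works the limit is a compressible Euler system, so the two fluids share one velocity and no current survives. As for \eqref{XMHD} itself, Besse and Cheverry \cite{BC} solved the Cauchy problem in the incompressible case, and in the compressible case after adding a bulk viscosity.

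To our knowledge, neither ideal nor extended compressible MHD has been derived rigorously from \eqref{EM}, and local well-posedness of \eqref{XMHD} without viscosity has not been proved. We settle these three questions, the first two for well-prepared data.

\subsection{Reformulations and notations}
We write $\|\cdot\|$ for the norm of $L^2(\T^3)$, $\int$ for $\int_{\T^3}dx$, and $D_a=\pa_t+u_a\cdot\nabla$. The orthogonal projection onto divergence-free fields, constants included, is $\PP$. The sound speeds are $c_a=\sqrt{p_a'/m_a}$, and we put $c_*=\sqrt{p'/(m_+m_-)}$.

An integer $s\ge3$ is fixed. With $\pa^\alpha$, $\alpha\in\mathbb N_0^4$, denoting \emph{space-time} derivatives, we set
\[
[f]_s(t)=\sum_{|\alpha|\le s}\|\pa^\alpha f(t)\|,\qquad \la f\ra_s(t)=\sum_{k=0}^{s-1}\|\pa_t^kf(t)\|_{H^{s-k-1/4}}.
\]
Constants may depend on $s$, the masses and the pressure laws. They never depend on $\e$, and they depend on $\lambda$ only in Theorem \ref{thm2}, Section \ref{sec5} and the appendix.

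The state of the plasma is $V=(n_+,n_-,u_+,u_-,B,\e E)$. For $K>1$, we call it \emph{$K$-admissible} if
\begin{equation}\label{adm}
n_\pm\ge 1/K,\qquad |u_+-u_-|\le(1-1/K)\big(c_+(n_+)+c_-(n_-)\big).
\end{equation}
Smooth initial data with $n_\pm>0$ which satisfy the two divergence constraints are called \emph{$M$-prepared} if $[V]_s(0)\le M$. The time derivatives are computed from \eqref{EM}.

To a triple $(n,u,B)$ with $n>0$ and $\nabla\cdot B=0$ we associate its \emph{lift} $\bar V=(n,n,u_+,u_-,B,0)$ and an electric field, by
\begin{equation}\label{lift}
u_\pm=u\pm\lambda m_\mp\frac{\nabla\times B}{n},\qquad E=-u_+\times B+\lambda\big(m_+D_+u_++\nabla h_+(n)\big).
\end{equation}
A solution of \eqref{XMHD} on $[0,T]$ is \emph{of class $H^s$} if $n>0$ and $[\bar V]_s\in L^\infty(0,T)$. When two solutions are compared, the limit carries bars, and
\[
\cD(t)=\big\|\big(n_\pm-\bar n,\ u_\pm-\bar u_\pm,\ B-\bar B,\ \e(E-\bar E)\big)(t)\big\|.
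\]

\subsection{Main results}
We begin with ideal MHD. No relation between $\e$ and $\lambda$ is required.

\begin{theorem}\label{thm1}
Let $(\bar n,\bar u,\bar B)$ be a smooth solution of ideal MHD on $[0,T]\times\T^3$ with $\bar n>0$. Define $\cD$ with $\bar u_\pm=\bar u$ and $\bar E=-\bar u\times\bar B$.
\begin{itemize}
\item[(i)] For every $M$ there are $\sigma_0,C>0$ with the following property. If the data for \eqref{EM} are $M$-prepared and $\sigma:=\cD(0)+\e^2+\lambda\le\sigma_0$, then the solution exists on $[0,T]$, and on this interval
\[
[V]_s\le C,\qquad \cD+\|E-\bar E\|\le C\sigma.
\]
\item[(ii)] There is $M$ such that, for all sufficiently small $\e$ and $\lambda$, there exist $M$-prepared data with $\cD(0)\le C(\e^2+\lambda)$.
\end{itemize}
\end{theorem}

At fixed $\lambda$, the drift $u_+-u_-=\lambda J/n$ does not vanish in the limit, and its size matters.

\begin{theorem}\label{thm2}
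Fix $\lambda\in(0,1]$.
\begin{itemize}
\item[(i)] Let $(n_0,u_0,B_0)\in H^s\times H^s\times H^{s+1}$ satisfy $n_0>0$, $\nabla\cdot B_0=0$, and
\begin{equation}\label{hyp}
\lambda|\nabla\times B_0|<n_0c_*(n_0),\quad\text{that is,}\quad d_e|\nabla\times B_0|<n_0\sqrt{p'(n_0)}.
\end{equation}
Then \eqref{XMHD} has a unique solution of class $H^s$ on some interval $[0,T]$. For bounded sets of data on which $n_0>0$ and \eqref{hyp} hold uniformly, $T$ is uniform and the solution map is Lipschitz for the norm of $L^2\times L^2\times H^1$.
\item[(ii)] Let $(\bar n,\bar u,\bar B)$ be a solution of \eqref{XMHD} of class $H^s$ on $[0,T]$ such that
\begin{equation}\label{drift}
\lambda|\nabla\times\bar B|<\bar n\big(c_+(\bar n)+c_-(\bar n)\big)\quad\text{on }[0,T]\times\T^3.
\end{equation}
Define $\cD$ by \eqref{lift}. For every $M$ there are $\sigma_0,C>0$ such that, for $M$-prepared data with $\sigma:=\cD(0)+\e^2\le\sigma_0$, the solution of \eqref{EM} exists on $[0,T]$ and satisfies $[V]_s\le C$ and $\cD\le C\sigma$.

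For some $M$, there exist $M$-prepared data with $\cD(0)\to0$ as $\e\to0$. If the limit datum is smooth, they can be chosen with $\cD(0)\le C\e^2$.
\end{itemize}
\end{theorem}

\begin{remark}
Convergence in $H^r$, $r<s$, follows by interpolation. The preparation of the data suppresses fast plasma, cyclotron and light oscillations. We do not treat ill-prepared data.
\end{remark}

The two thresholds are optimal for linear stability. Take $\lambda=1$ and $\nu>0$, and consider the state
\begin{equation}\label{steady}
n_\pm=1,\qquad u_+=B=\nu(\cos x_3,-\sin x_3,0),\qquad u_-=E=0.
\end{equation}
It solves \eqref{EM} for every $\e\ge0$, and its drift has length $\nu$. Linearize \eqref{EM} at \eqref{steady}, add forces $g_a$ to the momentum equations, and let $\cN$ be the $L^2$ norm of the perturbation of $V$. Denote by $\Gamma_\e(T)\in(0,\infty]$ the least constant such that all smooth solutions satisfy
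\[
\cN(T)\le\Gamma_\e(T)\Big(\cN(0)+\int_0^T\|(g_+,g_-)\|\,dt\Big).
\]

\begin{theorem}\label{thm3}
Let $T>0$, and evaluate $c_\pm$ and $c_*$ at $n=1$.
\begin{itemize}
\item[(i)] If $\nu<c_++c_-$, then $\Gamma_\e(T)$ is bounded as $\e\to0$. If $\nu>c_++c_-$, then $\Gamma_\e(T)\ge c\,\e^{-1/2}$ for some $c>0$ and all small $\e>0$.
\item[(ii)] If $\nu<c_*$, then $\Gamma_0(T)<\infty$. If $\nu>c_*$, then $\Gamma_0(T)=\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
By the Cauchy--Schwarz inequality, $c_++c_-\le c_*$, with equality only if $m_+c_+=m_-c_-$. Thus there is in general a range of currents in which extended MHD is well-posed but the approximation by \eqref{EM} is not uniformly stable. The mechanism is the two-stream instability \cite{Bun,CGG}. Condition \eqref{drift} plays the role that Penrose stability has in the kinetic result \cite{HR}. Theorem \ref{thm3} is a linear statement, and we make no claim at the thresholds themselves.
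\end{remark}

\subsection{Ideas and strategies of the proof}

\subsubsection{Exchanging the electric field for time derivatives}
Our energy estimate resembles a device of Choi, Jung and Lee \cite{CJL} for the damped Euler system with an attractive Riesz force. There the force produces a term which loses derivatives in the energy estimate. Instead of bounding it, they use the pressure and the momentum equation to rewrite it as a time derivative plus a new remainder. They repeat this until the remainder is bounded, and add the accumulated corrections to the energy.

Here the electric field takes the place of the Riesz force. For perturbations $(r_a,v_a,e,b)$ of $(n_a,u_a,E,B)$, the energy identity contains
\[
\frac1\lambda\sum_aq_a\int r_au_a\cdot e,
\]
whereas the energy controls only $\e e$. We write $u_a=U+w_a$ with a common velocity $U$, and make three successive exchanges.
\begin{itemize}
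\item[(1)] The Maxwell equations turn the part containing $U$ into a time derivative. This leaves $\cR_a^{(1)}=\lambda^{-1}q_a\int r_aw_a\cdot e$.
\item[(2)] The momentum equation turns $\cR^{(1)}_a$ into a time derivative. This leaves $\cR_a^{(2)}=m_a\int n_a(\nabla\cdot v_a)\,w_a\cdot v_a$, which loses one derivative.
\item[(3)] The continuity equation and the transport of the generalized vorticity $\lambda m_a\nabla\times v_a+q_ab$ turn $\cR_a^{(2)}$ into a time derivative with a bounded remainder.
\end{itemize}
Our corrections need not be small. The pressure dominates them when $|w_a|<c_a$, and such a $U$ exists exactly when $|u_+-u_-|<c_++c_-$. The first two corrections form the quadratic part of the momentum in the frame $U$, as in the energy--Casimir method \cite{HMRW}. The third allows us to treat arbitrary rotational flows.

\subsubsection{Higher derivatives and prepared data}
Differentiating \eqref{EM} creates commutators with singular coefficients. We absorb them into the unknowns $v_a$ and $e$. This is possible because our norm contains time derivatives, as in the bounded derivative method \cite{BK}.

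Prepared data are obtained by driving the plasma from rest to the desired state with a smooth external force, which is switched off at $t=0$. A related ramping procedure is used in geophysical fluid dynamics \cite{GMO}.

\subsection{Organization of paper}
Section \ref{sec2} introduces a forced version of \eqref{EM} and some elementary inequalities. Section \ref{sec3} contains the estimates which are uniform in $\e$ and $\lambda$. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}. A lemma on Taylor expansions in time is proved in Appendix \ref{appA}.

\section{Preliminaries}\label{sec2}

\subsection{Local well-posedness}
A \emph{force} is a smooth triple $G=(G_0,G_-,G_B)$ with $\nabla\cdot G_B=0$. The \emph{forced system} is obtained from \eqref{EM} by adding $G_0$ to the right-hand sides of both continuity equations, $G_-$ to that of the electron momentum equation, and $G_B$ to that of Faraday's law. We set $G_+=0$. The divergence constraints are still propagated.

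For $\e,\lambda>0$, the forced system is symmetrizable hyperbolic. The classical theory \cite[Chapter 2]{Maj} gives the following statement.

\begin{lemma}\label{local}
Smooth data with $n_\pm>0$ generate a unique smooth local solution. It can be continued as long as $\|V\|_{H^3}$ stays bounded and $n_\pm$ stay bounded away from zero.
\end{lemma}

Every solution of the forced system, with $\e\ge0$, satisfies
\begin{equation}\label{quasi}
\frac{n_+-n_-}{\lambda}=\e\nabla\cdot(\e E),\qquad \frac{u_+-u_-}{\lambda}=\frac{\nabla\times B-\e\pa_t(\e E)-\e u_-\nabla\cdot(\e E)}{n_+},
\end{equation}
and
\begin{equation}\label{ohm}
E=-u_+\times B+\lambda\big(m_+D_+u_++\nabla h_+(n_+)\big).
\end{equation}
Conversely, the lift of any smooth triple $(n,u,B)$ solves the forced system with $\e=0$ and with the force
\begin{equation}\label{Glam}
G^\lambda[n,u,B]=\Big(\pa_tn+\nabla\cdot(nu),\ \ \sum_am_aD_au_a+\frac{\nabla p-J\times B}{n},\ \ \pa_tB+\nabla\times E\Big).
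\end{equation}
This force is a polynomial in $\lambda$. It vanishes exactly when $(n,u,B)$ solves \eqref{XMHD}, including the case $\lambda=0$.

\subsection{Useful inequalities}

\begin{lemma}\label{prod}
Suppose that $n_\pm\ge1/K$ and $\la V\ra_s\le K$. Then $V$ and its first space-time derivatives are bounded by $C_K$. Let $\Pi$ be a product of a smooth function of $V$ and of components of $\pa^{\beta_1}V,\dots,\pa^{\beta_l}V$, where $1\le|\beta_i|\le s$ and $\sum_i|\beta_i|\le s+1$. Then $\|\Pi\|\le C_K[V]_s$. If no factor has order $s$, then $\|\Pi\|\le C_K$.
\end{lemma}
\begin{proof}
Derivatives of order at most $s-2$ are bounded in $H^{7/4}\subset L^\infty$, and those of order $s-1$ in $H^{3/4}\subset L^4$. Since $3(s-1)>s+1$, at most two factors have order $s-1$. If one factor has order $s$, there is at most one other, and it has order one. Finally, $1\le C_K[V]_s$ because $n_\pm\ge1/K$.
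\end{proof}

In particular, \eqref{quasi} and \eqref{ohm} give, under the same assumptions,
\begin{equation}\label{Ebd}
|u_+-u_-|\le C_K\lambda,\qquad [E]_{s-1}\le C_K[V]_s.
\end{equation}

\begin{lemma}\label{vec}
For vector fields $X\in H^1$ and $Y\in W^{1,\infty}$,
\begin{align}
&\Big|\int Y\cdot\big(X\,\nabla\cdot X-X\times(\nabla\times X)\big)\Big|\le C\|\nabla Y\|_{L^\infty}\|X\|^2,\label{stress}\\
&\|\PP(Y\cdot\nabla X)\|\le C\|Y\|_{W^{1,\infty}}(\|X\|+\|\nabla\times X\|),\label{P1}\\
&\|(1-\PP)(Y\cdot\nabla X)\|\le C\|\nabla Y\|_{L^\infty}\|X\|\quad\text{if }\nabla\cdot X=0.\label{P2}
\end{align}
\end{lemma}
\begin{proof}
Use, in this order, the identities
\begin{align*}
X\,\nabla\cdot X-X\times(\nabla\times X)&=\nabla\cdot\big(X\otimes X-\tfrac12|X|^2I\big),\\
Y\cdot\nabla X&=\nabla(Y\cdot X)-\textstyle\sum_kX_k\nabla Y_k-Y\times(\nabla\times X),\\
Y\cdot\nabla X&=\nabla\times(X\times Y)+X\cdot\nabla Y-X\,\nabla\cdot Y+Y\,\nabla\cdot X.\qedhere
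\end{align*}
\end{proof}

\begin{lemma}\label{interp}
Let $[f]_s\le K$ on an interval $I$. Then, for $t,t'\in I$ and $k\le s-1$,
\[
\|f(t)\|_{L^\infty}\le CK^{1/2}\|f(t)\|^{1/2},\qquad \|\pa_t^kf(t)-\pa_t^kf(t')\|_{H^{s-k-1/4}}\le CK|t-t'|^{1/4}.
\]
If $|I|\ge T_0>0$, then $\sup_I\la f\ra_s\le C_{K,T_0}(\sup_I\|f\|)^{1/(4s^2)}$.
\end{lemma}
\begin{proof}
The first bound is interpolation between $L^2$ and $H^3$. The second is interpolation between $H^{s-k-1}$ and $H^{s-k}$. For the third, the Landau--Kolmogorov inequality in time gives $\sup_I\|\pa_t^kf\|\le C(\sup_I\|f\|)^{1/s}$ for $k\le s-1$. We then interpolate between $L^2$ and $H^{s-k}$.
\end{proof}

\section{A priori estimates}\label{sec3}
Derivatives of solutions and differences of solutions will both satisfy a linear system of the form
\begin{equation}\label{L}
\begin{aligned}
&\pa_tr_a+\nabla\cdot j_a=f_a,\qquad j_a:=n_av_a+u_ar_a,\\
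&m_aD_av_a+\nabla(\eta_ar_a)=\frac{q_a}\lambda(e+v_a\times B+u_a\times b)+g_a,\\
&\pa_tb+\nabla\times e=f_B,\qquad\nabla\cdot b=0,\\
&\e^2\pa_te-\nabla\times b=-\frac j\lambda+\e f_E,\qquad\e^2\nabla\cdot e=\frac\varrho\lambda+\e f_0,
\end{aligned}
\end{equation}
where $j=\sum_aq_aj_a$ and $\varrho=\sum_aq_ar_a$. The coefficients $n_a,u_a,\eta_a,B$ need not solve any equation. We put
\[
\cN=\|(r_\pm,v_\pm,b,\e e)\|,\qquad\cF=\|(f_\pm,g_\pm,f_B,f_E,f_0)\|.
\]

\begin{proposition}\label{linear}
Let $K>1$, $0<\lambda\le1$ and $0\le\e\le1/(2K)$. Set $c_a=\sqrt{n_a\eta_a/m_a}$, and suppose that on $[0,T]\times\T^3$
\begin{equation}\label{H}
\begin{gathered}
n_a,\eta_a\ge1/K,\qquad\|(n_a,\eta_a,u_a)\|_{W^{1,\infty}_{t,x}}+\|B\|_{L^\infty}\le K,\\
|u_+-u_-|\le\min\{K\lambda,\ (1-1/K)(c_++c_-)\}.
\end{gathered}
\end{equation}
Then every solution of \eqref{L} with $(r_\pm,v_\pm,b,e)\in L^\infty_tH^1$ and $(r_\pm,v_\pm,b,\e e)\in W^{1,\infty}_tL^2$ satisfies
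\[
\cN(t)\le C_Ke^{C_Kt}\Big(\cN(0)+\int_0^t\cF\,dt'\Big).
\]
\end{proposition}

The following lemma prepares the third exchange. It splits $m_av_a$ into a part with controlled curl and a divergence-free part with controlled material derivative. Put $S=(1-\lambda^2\Delta)^{-1}$ and
\begin{equation}\label{z}
z_a=\lambda S\,\nabla\times(\lambda m_a\nabla\times v_a+q_ab),\qquad y_a=m_av_a-z_a.
\end{equation}

\begin{lemma}\label{vort}
Under the assumptions of Proposition \ref{linear}, we have $\nabla\cdot z_a=0$ and
\[
\|z_a\|+\|y_a\|+\lambda\|\nabla\times y_a\|\le C\cN,\qquad\lambda\|D_az_a\|\le C_K(\cN+\cF).
\]
\end{lemma}
\begin{proof}
We drop the index $a$. The operators $S$, $\lambda\nabla S$ and $\lambda^2\nabla^2S$ are bounded on $L^2$ uniformly in $\lambda$, and $\lambda^2S\,\nabla\times\nabla\times=(1-S)\PP$. Hence
\[
z=m(1-S)\PP v+q\lambda S\,\nabla\times b,\qquad\nabla\times y=mS\,\nabla\times v-q\lambda S\,\nabla\times\nabla\times b,
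\]
which gives the first estimate. By Faraday's law,
\[
\pa_tz=(1-S)\PP\Big(m\pa_tv-\frac q\lambda e\Big)+q\lambda S\,\nabla\times f_B.
\]
Let $O(\cdot)$ refer to $L^2$ norms. Since $\PP$ annihilates gradients, the momentum equation yields
\[
\pa_tz=-m(1-S)\PP(u\cdot\nabla v)+O(\lambda^{-1}\cN+\cF).
\]
Writing $u\cdot\nabla v=\sum_k\pa_k(u_kv)-v\,\nabla\cdot u$, we see that $S\PP(u\cdot\nabla v)=O(\lambda^{-1}\cN)$. Finally, \eqref{P1} and \eqref{P2} give
\[
m\PP(u\cdot\nabla v)=\PP(u\cdot\nabla y)+\PP(u\cdot\nabla z)=u\cdot\nabla z+O(\lambda^{-1}\cN).
\]
Thus $D_az=O(\lambda^{-1}\cN+\cF)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Define
\[
U=\frac{c_-u_++c_+u_-}{c_++c_-},\qquad w_a=u_a-U=\frac{q_ac_a}{c_++c_-}(u_+-u_-).
\]
These fields have Lipschitz norms at most $C_K$ in $(t,x)$, and
\begin{equation}\label{w}
|U|\le K,\qquad|w_a|\le K\lambda,\qquad|w_a|\le(1-1/K)c_a.
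\end{equation}
We write $X\approx Y$ when $|X-Y|\le C_K\cN(\cN+\cF)$. We shall use
\begin{equation}\label{tools}
\frac d{dt}\int\psi=\int(D_a\psi+\psi\,\nabla\cdot u_a),\qquad\|D_ar_a+n_a\nabla\cdot v_a\|\le C_K(\cN+\cF).
\end{equation}

\medskip\noindent$\bullet$ (Basic energy.) Let
\[
\cE_0=\frac12\int\Big(\sum_a\big(m_an_a|v_a|^2+\eta_ar_a^2\big)+\e^2|e|^2+|b|^2\Big).
\]
Multiply the four evolution equations in \eqref{L} by $\eta_ar_a$, $n_av_a$, $b$ and $e$, respectively. The pressure terms cancel, so do the curl terms, and $v_a\cdot(v_a\times B)=0$. We obtain
\[
\frac{d\cE_0}{dt}\approx\frac1\lambda\sum_aq_a\int\big(n_av_a\cdot(u_a\times b)-r_au_a\cdot e\big).
\]
Now $n_av_a\cdot(u_a\times b)=j_a\cdot(U\times b)+j_a\cdot(w_a\times b)$, and $|w_a|\le K\lambda$. Therefore
\begin{equation}\label{e0}
\frac{d\cE_0}{dt}\approx\frac1\lambda\int\big(j\cdot(U\times b)-\varrho\,U\cdot e\big)-\sum_a\cR_a^{(1)},\qquad\cR_a^{(1)}=\frac{q_a}\lambda\int r_aw_a\cdot e.
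\end{equation}

\medskip\noindent$\bullet$ (First exchange.) We use the Maxwell equations, and then \eqref{stress} with $X=b$ and $X=\e e$:
\begin{equation}\label{e1}
\begin{aligned}
\frac d{dt}\,\e^2\int U\cdot(e\times b)&\approx\int U\cdot\Big(\Big(\nabla\times b-\frac j\lambda\Big)\times b\Big)-\e^2\int U\cdot\big(e\times(\nabla\times e)\big)\\
&\approx-\frac1\lambda\int U\cdot(j\times b)-\e^2\int(U\cdot e)\,\nabla\cdot e\\
&\approx\frac1\lambda\int\big(j\cdot(U\times b)-\varrho\,U\cdot e\big).
\end{aligned}
\end{equation}

\medskip\noindent$\bullet$ (Second exchange.) In $\cR_a^{(1)}$ we substitute
\[
\frac{q_a}\lambda e=m_aD_av_a+\nabla(\eta_ar_a)-\frac{q_a}\lambda(v_a\times B+u_a\times b)-g_a.
\]
The magnetic terms contribute $\approx0$ because $|w_a|\le K\lambda$. The pressure contributes
\[
\int r_aw_a\cdot\nabla(\eta_ar_a)=-\frac12\int(\eta_ar_a)^2\,\nabla\cdot(w_a/\eta_a)\approx0.
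\]
Hence, by \eqref{tools},
\begin{equation}\label{e2}
\cR_a^{(1)}\approx m_a\int r_aw_a\cdot D_av_a\approx\frac d{dt}\,m_a\int r_aw_a\cdot v_a+\cR_a^{(2)},\qquad\cR_a^{(2)}=m_a\int n_a(\nabla\cdot v_a)\,w_a\cdot v_a.
\end{equation}

\medskip\noindent$\bullet$ (Third exchange.) Since $m_av_a=y_a+z_a$ and $\nabla\cdot y_a=m_a\nabla\cdot v_a$,
\[
\cR_a^{(2)}=\frac1{m_a}\int n_a(\nabla\cdot y_a)\,w_a\cdot y_a+\int n_a(\nabla\cdot v_a)\,w_a\cdot z_a.
\]
By \eqref{stress}, the first integral is $\approx\int n_aw_a\cdot(y_a\times(\nabla\times y_a))$. This is $\approx0$ by Lemma \ref{vort} and $|w_a|\le K\lambda$. For the second integral, \eqref{tools} and the same two facts give
\begin{equation}\label{e3}
\cR_a^{(2)}\approx-\int(D_ar_a)\,w_a\cdot z_a\approx-\frac d{dt}\int r_aw_a\cdot z_a+\int r_aw_a\cdot D_az_a\approx-\frac d{dt}\int r_aw_a\cdot z_a.
\end{equation}

\medskip\noindent$\bullet$ (Modified energy.) Lemma \ref{vort} also gives $\lambda\frac d{dt}\|z_a\|^2\approx0$. By \eqref{e0}--\eqref{e3}, the functional
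\[
\cE=\cE_0-\e^2\int U\cdot(e\times b)+\sum_a\Big(\int r_aw_a\cdot(m_av_a-z_a)+K^4\lambda\|z_a\|^2\Big)
\]
thus satisfies $d\cE/dt\approx0$. Since $m_ac_a=\sqrt{m_an_a\eta_a}$, it follows from \eqref{w} that
\begin{align*}
|m_ar_aw_a\cdot v_a|&\le\tfrac12(1-1/K)\big(m_an_a|v_a|^2+\eta_ar_a^2\big),\\
|r_aw_a\cdot z_a|&\le\tfrac1{4K}\eta_ar_a^2+K^4\lambda^2|z_a|^2,\\
\e^2|U\cdot(e\times b)|&\le\tfrac14\big(\e^2|e|^2+|b|^2\big).
\end{align*}
As $\lambda\le1$, we conclude that $C_K^{-1}\cN^2\le\cE\le C_K\cN^2$. Gr\"onwall's lemma finishes the proof.
\end{proof}

We next estimate higher derivatives of the nonlinear solution.

\begin{proposition}\label{high}
Let $V$ be a smooth solution of the forced system on $[0,T]$ which is $K$-admissible and satisfies $\la V\ra_s\le K$ and $[G]_s\le K$. If $0<\e\le\e_K$, with $\e_K$ small enough, then
\[
[V]_s(t)\le C_{K,T}\,[V]_s(0),\qquad0\le t\le T.
\]
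\end{proposition}
\begin{proof}
Take $\eta_a=h_a'(n_a)$. By Lemma \ref{prod} and \eqref{Ebd}, condition \eqref{H} holds with a larger constant depending only on $K$. For $1\le|\alpha|\le s$, define
\[
X_a=\frac1{n_a}\sum_{0<\beta<\alpha}\binom\alpha\beta\pa^\beta n_a\,\pa^{\alpha-\beta}u_a,\qquad Y_a=\sum_{0<\beta<\alpha}\binom\alpha\beta\pa^\beta u_a\times\pa^{\alpha-\beta}B-X_a\times B,
\]
and
\[
r_a=\pa^\alpha n_a,\qquad v_a=\pa^\alpha u_a+X_a,\qquad b=\pa^\alpha B,\qquad e=\pa^\alpha E+Y_+.
\]
These choices give the exact identities
\[
j_a=\pa^\alpha(n_au_a),\qquad\pa^\alpha(E+u_a\times B)=e+v_a\times B+u_a\times b+Y_a-Y_+.
\]
Therefore \eqref{L} holds with
\begin{gather*}
f_a=\pa^\alpha G_0,\qquad f_B=\nabla\times Y_++\pa^\alpha G_B,\qquad f_E=\e\pa_tY_+,\qquad f_0=\e\nabla\cdot Y_+,\\
g_a=m_aD_aX_a-m_a[\pa^\alpha,u_a\cdot\nabla]u_a-\nabla\big(\pa^\alpha h_a(n_a)-\eta_a\pa^\alpha n_a\big)+\frac{q_a}\lambda(Y_a-Y_+)+\pa^\alpha G_a.
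\end{gather*}

The factors in $X_a$, $Y_a$ and $\pa^\alpha h_a(n_a)-\eta_a\pa^\alpha n_a$ have order at most $s-1$ and total order at most $s$. By Lemma \ref{prod}, these three expressions are bounded in $L^2$ by $C_K$, and their first derivatives by $C_K[V]_s$. The lemma also bounds the commutator by $C_K[V]_s$.

It remains to treat $\lambda^{-1}(Y_--Y_+)$. The fields $Y_\pm$ are the same expression evaluated at $(n_\pm,u_\pm,B)$. Their difference is therefore a sum of products, each containing $n_+-n_-$, $u_+-u_-$, or a derivative of one of these. By \eqref{quasi}, the quotients of these differences by $\lambda$ are linear in the first derivatives of $V$, with coefficients smooth in $V$ and polynomial in $\e$. Thus $\lambda^{-1}(Y_--Y_+)$ is a sum of products whose factors have order at most $s$ and total order at most $s+1$. Lemma \ref{prod} applies again, and $\cF\le C_K[V]_s$.

We have $|\cN-\|\pa^\alpha V\||\le C_K$, $\|V\|\le C_K$ and $1\le C_K[V]_s(0)$. Summing the estimates of Proposition \ref{linear} over $\alpha$ gives
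\[
[V]_s(t)\le C_{K,T}\Big([V]_s(0)+\int_0^t[V]_s\,dt'\Big),
\]
and the result follows from Gr\"onwall's lemma.
\end{proof}

Our last estimate compares a solution with a quasi-neutral one.

\begin{lemma}\label{compare}
Let $V$ and $\bar V$ solve the forced system on $[0,T]$ with the same $\lambda$. Suppose that $V$ has parameter $\e\in[0,1]$ and force $G$, and that $\bar V$ has parameter $0$ and force $\bar G$. Assume that $[V]_3,[\bar V]_3\le K$ and that $\bar V$ is $K$-admissible. Then
\begin{equation}\label{sigma}
\sup_{[0,T]}\cD\le C_{K,T}\,\sigma,\qquad\sigma:=\cD(0)+\e^2+\int_0^T\|G-\bar G\|\,dt.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{Ebd}, $[\bar E]_2\le C_K$. In particular $\cD\le C_K$, so we may assume that $\sigma$ is small. We use \eqref{L} with density coefficient $\bar n$, velocity coefficients $u_a$, magnetic coefficient $\bar B$, and
\[
\eta_a=\int_0^1h_a'\big(\bar n+\theta(n_a-\bar n)\big)\,d\theta.
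\]
By Lemma \ref{interp} and \eqref{Ebd}, there is $\delta_K>0$ such that \eqref{H} holds, with a constant depending only on $K$, as long as $\cD\le\delta_K$. Set $\tilde r_+=0$, $\tilde v_+=0$, and
\[
\tilde r_-=\lambda\e^2\nabla\cdot\bar E,\qquad\tilde v_-=-\frac{\lambda\e^2\pa_t\bar E+u_-\tilde r_-}{\bar n}.
\]
Then $[\tilde r_a]_1+[\tilde v_a]_1\le C_K\lambda\e^2$. The unknowns
\[
r_a=n_a-\bar n+\tilde r_a,\qquad v_a=u_a-\bar u_a+\tilde v_a,\qquad b=B-\bar B,\qquad e=E-\bar E
\]
have the regularity required in Proposition \ref{linear}, and their fluxes are
\[
j_+=n_+u_+-\bar n\bar u_+,\qquad j_-=n_-u_--\bar n\bar u_--\lambda\e^2\pa_t\bar E.
\]
Subtracting the two systems gives \eqref{L} with $f_E=0$, $f_0=0$, $f_a=G_0-\bar G_0$, $f_B=G_B-\bar G_B$, and
\[
g_a=G_a-\bar G_a-m_a(u_a-\bar u_a)\cdot\nabla\bar u_a+m_aD_a\tilde v_a+\nabla(\eta_a\tilde r_a)-\frac{q_a}\lambda\tilde v_a\times\bar B.
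\]
Thus $|\cN-\cD|\le C_K\e^2$ and $\cF\le C_K(\cN+\e^2+\|G-\bar G\|)$. Proposition \ref{linear} and Gr\"onwall's lemma give $\cD\le C_{K,T}\sigma$ as long as $\cD\le\delta_K$. For small $\sigma$, a continuity argument extends this bound to $[0,T]$.
\end{proof}

\section{Convergence to ideal MHD: proof of Theorem \ref{thm1}}\label{sec4}
We first obtain a time of existence independent of $\e$ and $\lambda$. For the forced system, the time derivatives in the definition of prepared data are computed with the force included.

\begin{proposition}\label{short}
For every $M>1$ there are $K,T_0,\e_0>0$ with the following property. Let $0<\e\le\e_0$ and $[G]_s\le M$, and let the data be $M$-prepared and $M$-admissible. Then the solution exists on $[0,T_0]$, is $K$-admissible there, and satisfies $\la V\ra_s+[V]_s\le K$.
\end{proposition}
\begin{proof}
Choose $K_1\ge2M$, depending only on $M$, such that $\la V\ra_s(0)\le K_1/2$. Consider the largest interval $[0,T_*)\subset[0,1]$ on which the solution exists, is $K_1$-admissible, and satisfies $\la V\ra_s\le K_1$.

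By Proposition \ref{high}, $[V]_s\le M'$ on this interval, with $M'$ depending only on $M$. By Lemma \ref{local}, the solution extends past $T_*$. By Lemma \ref{interp},
\[
\la V\ra_s(t)\le K_1/2+CM't^{1/4},\qquad\|V(t)-V(0)\|_{L^\infty}\le CM't^{1/4}.
\]
All the inequalities defining $T_*$ therefore remain strict up to a time $T_0\le1$ depending only on $M$. Hence $T_*\ge T_0$, and we take $K=K_1+M'$.
\end{proof}

The next proposition allows us to follow a quasi-neutral flow on its whole interval of definition.

\begin{proposition}\label{shadow}
Let $M>1$ and $T>0$. Let $\bar V$ be an $M$-admissible solution of the forced system on $[0,T]$, with $\e=0$, force $\bar G$, and $[\bar V]_s\le M$. Consider the forced system with $\e>0$, the same $\lambda$, a force with $[G]_s\le M$, and $M$-prepared data. Define $\sigma$ by \eqref{sigma}.

There are $\sigma_0,C,\theta>0$, depending only on $M$, $T$ and $s$, such that if $\sigma\le\sigma_0$, the solution exists on $[0,T]$ and
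\[
[V]_s\le C,\qquad\cD\le C\sigma,\qquad\la V-\bar V\ra_s\le C\sigma^\theta.
\]
\end{proposition}
\begin{proof}
For small $\sigma$, Lemma \ref{interp} shows that the data are $2M$-admissible. Take $K$ and $T_0$ from Proposition \ref{short} applied with $2M$. Enlarge $K$ so that $K\ge4M$ and $\la\bar V\ra_s\le K/2$.

Let $[0,T_*)\subset[0,T]$ be the largest interval on which $V$ exists, is $K$-admissible, and satisfies $\la V\ra_s\le K$. Then $T_*\ge\min\{T_0,T\}$. On this interval, Proposition \ref{high} gives $[V]_s\le C$, so the solution exists up to $T_*$, and beyond it if $T_*<T$. Lemma \ref{compare} gives $\cD\le C\sigma$, and consequently
\[
\|V-\bar V\|\le\cD+\e\|\bar E\|\le C\sigma^{1/2}.
\]
Lemma \ref{interp} now yields $\la V-\bar V\ra_s\le C\sigma^\theta$. For small $\sigma_0$, the inequalities defining $T_*$ are thus strict at $T_*$. Hence $T_*=T$.
\end{proof}

To construct prepared data, we connect a given flow to the rest state. Let $(\tilde n,\tilde u,\tilde B)$ be smooth for $t\ge-\tau$, where $0<\tau<1$, with $\tilde n>0$ and $\nabla\cdot\tilde B=0$. Take smooth functions $\chi_1,\chi_2:\R\to[0,1]$ which vanish for $t\le-\tau$ and equal one near $[0,\infty)$, with $\chi_1=1$ on the support of $\chi_2$. Put
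\begin{equation}\label{ramp}
(\bar n,\bar u,\bar B)=\big(\chi_1\tilde n+1-\chi_1,\ \chi_2\tilde u,\ \chi_2\tilde B\big).
\end{equation}
This triple equals $(1,0,0)$ near $t=-1$. If $(\tilde n,\tilde u,\tilde B)$ satisfies the inequality in \eqref{drift}, so does \eqref{ramp}. Indeed, $\bar n=\tilde n$ wherever $\chi_2\neq0$, and $|\nabla\times\bar B|\le|\nabla\times\tilde B|$ there.

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) Let $\bar V$ be the lift of the MHD solution. Its derivatives are bounded uniformly in $\lambda$, and its drift is $O(\lambda)$. So it is $M'$-admissible for a fixed $M'$ and all small $\lambda$. Its velocities and electric field differ from $\bar u$ and $-\bar u\times\bar B$ by $O(\lambda)$. Since $G^0[\bar n,\bar u,\bar B]=0$, its force $\bar G=G^\lambda[\bar n,\bar u,\bar B]$ is $O(\lambda)$.

Proposition \ref{shadow} with $G=0$ gives the existence of the solution and the bounds on $[V]_s$ and $\cD$. Then \eqref{ohm} gives $\|E+\bar u\times\bar B\|\le C(\cD+\lambda)$.

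(ii) Extend the MHD solution smoothly to small negative times. Applying $\PP$ to the extension of $\bar B$ keeps it divergence-free. Use \eqref{ramp} to obtain a triple on $[-1,T]$, and put
\[
G=G^0[\bar n,\bar u,\bar B],\qquad\bar G=G^\lambda[\bar n,\bar u,\bar B].
\]
The force $G$ is smooth and independent of $\e$ and $\lambda$. It vanishes near $t=-1$ and for $t\ge0$, and $G-\bar G=O(\lambda)$.

Solve the forced system from the rest state $n_\pm=1$, $u_\pm=E=B=0$ at $t=-1$. All derivatives of the solution vanish at that time, so these data are $M$-prepared with a fixed $M$. Moreover $\cD(-1)=0$, so $\sigma\le C(\e^2+\lambda)$. Proposition \ref{shadow} on $[-1,T]$ gives $[V]_s\le C$ and $\cD\le C(\e^2+\lambda)$. For $t\ge0$ this solution satisfies \eqref{EM}, and its value at $t=0$ is the required datum.
\end{proof}

\section{Extended MHD: proof of Theorem \ref{thm2}}\label{sec5}
In this section $\lambda$ is fixed. Since no solution of \eqref{XMHD} is available yet, we start from a formal one. The next lemma is proved in Appendix \ref{appA}.

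\begin{lemma}\label{jets}
Let $(n_0,u_0,B_0)$ be smooth, with $n_0>0$ and $\nabla\cdot B_0=0$. There is a smooth triple $(\tilde n,\tilde u,\tilde B)$, defined near $t=0$, with these initial values and with $\nabla\cdot\tilde B=0$, such that $G^\lambda[\tilde n,\tilde u,\tilde B]$ vanishes to infinite order at $t=0$.

Its lift satisfies $[\tilde V]_s(0)\le M_0$, where $M_0$ depends only on $\lambda$, $\min n_0$, and the norm of the data in $H^s\times H^s\times H^{s+1}$. Its electric field at $t=0$ coincides with that of any solution of class $H^3$ with the same data.
\end{lemma}

\begin{lemma}\label{data}
Let $(n_0,u_0,B_0)\in H^s\times H^s\times H^{s+1}$ satisfy $n_0>0$, $\nabla\cdot B_0=0$, and the inequality in \eqref{drift}. Let $\bar V_0$ be the corresponding state. Then, for small $\e$, there are $M$-prepared data with $V^\e(0)\to\bar V_0$ in $L^2$. The number $M$ depends only on $\lambda$, $\min n_0$, and the norm of the data. For smooth data, one can achieve $\cD(0)\le C\e^2$.
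\end{lemma}
\begin{proof}
Suppose first that the data are smooth. The triple of Lemma \ref{jets} satisfies the inequality in \eqref{drift} near $t=0$. Apply \eqref{ramp} to it, and let $\bar V$ be the lift of the result on $[-1,0]$. Solve the forced system from the rest state at $t=-1$, with $G=\bar G=G^\lambda[\bar n,\bar u,\bar B]$.

Proposition \ref{shadow}, with $s+1$ in place of $s$, gives $\cD(0)\le C\e^2$ and $\la V^\e-\bar V\ra_{s+1}(0)\to0$. Hence $[V^\e]_s(0)\to[\bar V]_s(0)\le M_0$. Since $G$ vanishes to infinite order at $t=0$, the time derivatives of $V^\e$ at $t=0$ are those computed from \eqref{EM}. The data are therefore $(M_0+1)$-prepared for small $\e$.

In general, we mollify the data. The mollified data satisfy the hypotheses with a common $M_0$. We apply the smooth case and let the mollification parameter tend to zero sufficiently slowly as $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
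(ii) By \eqref{drift} and compactness, the lift is $M'$-admissible for some $M'$. The estimates are those of Proposition \ref{shadow} with $G=\bar G=0$. The data are provided by Lemma \ref{data}.

(i) Changing $p_+$ and $p_-$ while keeping their sum alters the field $E$ in \eqref{XMHD} only by a gradient. It therefore does not change the equations for $(n,u,B)$. We may thus assume that
\begin{equation}\label{split}
p_+=m_-p,\qquad p_-=m_+p.
\end{equation}
For this choice,
\[
c_++c_-=\sqrt{p'}\Big(\sqrt{m_-/m_+}+\sqrt{m_+/m_-}\Big)=c_*,
\]
so \eqref{hyp} is the inequality in \eqref{drift}.

Take the data of Lemma \ref{data}. By Lemma \ref{interp} they converge uniformly, so they are $M$-admissible for small $\e$ after enlarging $M$. Proposition \ref{short} gives $K$-admissible solutions on a fixed interval $[0,T_0]$ with $[V^\e]_s\le K$. By \eqref{Ebd}, also $[E^\e]_{s-1}\le C$.

By the Arzel\`a--Ascoli theorem, a subsequence of $V^\e$ converges in $C([0,T_0];H^{s-1})$, while $E^\e$ and the bounded derivatives converge weakly-$*$. Since $\e^2\pa_tE^\e$ and $\e^2\nabla\cdot E^\e$ tend to zero, the limit solves \eqref{EM} with $\e=0$. It is a $K$-admissible solution of \eqref{XMHD} of class $H^s$ with the prescribed data. The constants $K$ and $T_0$ are uniform on the sets of data in the statement.

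Uniqueness and Lipschitz dependence follow from Lemma \ref{compare} with $\e=0$ and $G=\bar G=0$. Indeed, by \eqref{lift}, $\cD$ is then equivalent to the distance between the two triples in $L^2\times L^2\times H^1$.
\end{proof}

\section{Optimality of the thresholds: proof of Theorem \ref{thm3}}\label{sec6}
The linearization at \eqref{steady} is \eqref{L} with $\lambda=1$, $n_a=1$ and $\eta_a=m_ac_a^2$, with all the sources $f$ equal to zero, and with $g_a$ replaced by $g_a-m_av_a\cdot\nabla u_a$.

For $\nu<c_++c_-$, Proposition \ref{linear} and Gr\"onwall's lemma bound $\Gamma_\e(T)$ uniformly for small $\e\ge0$. When $\e=0$ we have $r_+=r_-$, so the replacement \eqref{split} changes only $e$, by a gradient. Since $\cN$ does not involve $e$ in this case, $\Gamma_0(T)<\infty$ whenever $\nu<c_*$.

For the lower bounds, put $\nu_+=\nu$, $\nu_-=0$, and
\[
P(\zeta)=\sum_a\frac1{m_a\big((\zeta-\nu_a)^2-c_a^2\big)}.
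\]
We first find a root of $P(\zeta)=\kappa^2$ with $\gamma:=\operatorname{Im}\zeta>0$, for a suitable $\kappa\ge0$.

\medskip\noindent$\bullet$ (The case $\nu>c_++c_-$.) On the interval $(c_-,\nu-c_+)$ we have $P>0$ and $P''>0$, and $P\to\infty$ at both ends. Let $\zeta_0$ be its minimum point. For $\kappa^2>0$ slightly smaller than $P(\zeta_0)$, Rouch\'e's theorem gives two roots near $\zeta_0$. They cannot be real, so they are complex conjugates. For small $\e$ we take $k=\lfloor\kappa/\e\rfloor$, so that $\e k=\kappa+O(1/k)$.

\medskip\noindent$\bullet$ (The case $\nu>c_*$, $\e=0$.) We take $\kappa=0$ and any large integer $k$. The equation $P(\zeta)=0$ reads $(\zeta-m_+\nu)^2=p'(1)-m_+m_-\nu^2$, and its right-hand side is negative.

\medskip
In both cases, fix a nonzero $\phi\in C_c^\infty(-1,1)$, let $\hat x_1=(1,0,0)$, and put
\[
\Theta=\phi(k^{1/2}x_3)\,e^{ik(x_1-\zeta t)},\qquad\hat r_a=\frac{q_a}{m_a\big((\zeta-\nu_a)^2-c_a^2\big)}.
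\]
Then $\hat r_+-\hat r_-=\kappa^2$. Define
\begin{gather*}
e=-\nabla\Theta,\qquad b=0,\qquad r_+=\hat r_+\Theta,\qquad r_-=r_++\e^2\Delta\Theta,\\
j_+=\zeta r_+\hat x_1,\qquad j_-=j_+-\e^2\nabla\pa_t\Theta,\qquad v_a=j_a-u_ar_a.
\end{gather*}
The continuity and Maxwell equations hold exactly. We define $g_a$ by the linearized momentum equations.

On the support of $\Theta$ we have $u_a=\nu_a\hat x_1+O(k^{-1/2})$. Hence
\[
r_a=\hat r_a\Theta+\cdots,\qquad v_a=(\zeta-\nu_a)\hat r_a\Theta\,\hat x_1+\cdots.
\]
The omitted terms have the form $k^{-1/2}\phi_k(k^{1/2}x_3)e^{ik(x_1-\zeta t)}$, with $\phi_k$ bounded in $C^1$ and supported in $[-1,1]$. Their first derivatives, as well as $\pa_3\Theta$, are $O(k^{1/2}\|\Theta\|)$ in $L^2$. The terms of order $k$ in $g_a$ add up to
\[
ik\big(-m_a(\zeta-\nu_a)^2\hat r_a+m_ac_a^2\hat r_a+q_a\big)\Theta\,\hat x_1=0.
\]
Therefore $\|g_a\|\le Ck^{1/2}\|\Theta\|\le Ck^{1/2}\cN$, while $\cN(t)=e^{k\gamma t}\cN(0)$. Taking real parts multiplies all these norms by $2^{-1/2}$, because of the factor $e^{ikx_1}$. By the definition of $\Gamma_\e(T)$,
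\[
1\le\Gamma_\e(T)\big(e^{-k\gamma T}+Ck^{-1/2}\big).
\]
Thus $\Gamma_\e(T)\ge ck^{1/2}$ for large $k$. In the first case $k$ is comparable to $1/\e$, and in the second $k$ is arbitrarily large. This proves both lower bounds.\qed

\appendix
\section{Proof of Lemma \ref{jets}}\label{appA}
We solve \eqref{EM} with $\e=0$ in formal power series in $t$ with smooth coefficients. The unknowns are $n$, $u_+$, $B$ and $E$, and we set $u_-=u_+-\lambda(\nabla\times B)/n$.

Suppose that the ion continuity equation, the ion momentum equation and Faraday's law hold. Then the electron continuity equation holds as well. Differentiating $n(u_+-u_-)=\lambda\nabla\times B$ in time shows that the electron momentum equation is equivalent to
\begin{equation}\label{ell}
\lambda^2\nabla\times\nabla\times E+\frac{n}{m_+m_-}E=\sum_a\Big(\lambda q_a\Big(\nabla\cdot(nu_a\otimes u_a)+\frac{\nabla p_a(n)}{m_a}\Big)-\frac n{m_a}u_a\times B\Big).
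\end{equation}

Let $\mathcal A=\lambda^2\nabla\times\nabla\times{}+n_0/(m_+m_-)$. By the Lax--Milgram lemma in $H(\operatorname{curl})$, the equation $\mathcal AE=F$ has a unique solution for $F\in L^2$. It satisfies the case $l=0$ of
\begin{equation}\label{Aest}
\|E\|_{H^l}+\|\nabla\times E\|_{H^l}\le C\|F\|_{H^l},\qquad0\le l\le s-1,
\end{equation}
where $C$ depends only on $\lambda$, $\min n_0$ and $\|n_0\|_{H^s}$. The other cases follow by induction, using difference quotients and the bound
\[
\|[\pa_x^\beta,n_0]E\|\le C\|n_0\|_{H^s}\|E\|_{H^{l-1}},\qquad1\le|\beta|=l\le s-1.
\]
Since $n_0$ is smooth and $s$ is arbitrary, $\mathcal A$ is a bijection of $C^\infty(\T^3)$. Uniqueness in \eqref{ell} at $t=0$ proves the last assertion of the lemma.

Denote by $V^{(k)}$ and $E^{(k)}$ the formal time derivatives at $t=0$. Applying $\pa_t^k$ to \eqref{ell} determines $\mathcal AE^{(k)}$ from $V^{(0)},\dots,V^{(k)}$ and $E^{(0)},\dots,E^{(k-1)}$. The ion equations and Faraday's law then determine $V^{(k+1)}$, with $\nabla\cdot B^{(k+1)}=0$. This produces a formal solution.

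By Borel's lemma, there is a smooth triple $(\tilde n,\tilde u,\tilde B)$ with the Taylor series of $(n,m_+u_++m_-u_-,B)$. Replacing $\tilde B$ by $\PP\tilde B$ does not change this series. The force \eqref{Glam} of the triple vanishes to infinite order at $t=0$.

It remains to bound the derivatives. The assumptions bound $V^{(0)}$ in $H^s$. Let $k\le s-1$, and suppose that $V^{(i)}$ is bounded in $H^{s-i}$ for $i\le k$, and that $E^{(i)}$ is bounded in $H^{s-1-i}$ for $i<k$. We use the product laws
\[
H^{s-i}\cdot H^{s-j}\subset H^{s-i-j},\qquad H^{s-i}\cdot H^{s-1-j}\subset H^{s-1-i-j},
\]
which hold when all exponents are nonnegative. With \eqref{ell}, they bound $\mathcal AE^{(k)}$ in $H^{s-1-k}$. By \eqref{Aest}, $E^{(k)}$ and $\nabla\times E^{(k)}$ are bounded in the same space. The continuity equation, the two momentum equations and Faraday's law then bound $V^{(k+1)}$ in $H^{s-1-k}$. By induction, $[\tilde V]_s(0)\le M_0$.\qed

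\end{document}
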